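# Exactly periodic Higgs mode in superfluid Fermi gases from particle removal and injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higgs oscillations of a superfluid Fermi gas usually die out by dephasing. Simulations by Lyu *et al.* [Phys. Rev. A **107**, 023321 (2023)] indicated that emptying a momentum shell makes them long lived, although the amplitude slowly beats and the scheme is limited to $1/k_Fa\lesssim0.5$. We treat the problem analytically within the homogeneous time-dependent Bogoliubov–de Gennes equations. For a narrow shell, we find the thresholds separating decaying, periodic, and two-frequency oscillations, and the periodic amplitude in closed form. Our main result is that a sudden pulse which both removes and injects particles lifts the limitations of removal alone. An explicit pulse takes the ground state at any coupling in the BCS-BEC crossover to a state whose gap is exactly periodic from $t=0$, with any prescribed modulation depth below 100%. We prove that small preparation errors leave the amplitude and period nearly unchanged for all time. Finally, we discuss what an experiment would require.

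## I. Introduction

When a continuous symmetry is spontaneously broken, the magnitude of the order parameter becomes a dynamical variable. Its oscillation is called the Higgs mode, after its counterpart in particle physics [1,2]. It has now been studied in atomic Fermi superfluids [3–5] and in cavity simulators of the BCS model [6,7]. In the atomic gases the observed oscillations are damped.

Damping occurs even without collisions. Small oscillations decay as $t^{-1/2}$ in the BCS regime [8] and as $t^{-3/2}$ in the BEC regime [9]. The mean-field equations also have undamped elliptic solutions [10,11], which a large quench from weak to stronger coupling approaches after a transient [13,14]. This route closes when the final coupling is too strong [14]. Other proposals change the pairing interaction or the density of states [15,16]. Yuzbashyan, Tsyplyatyev, and Altshuler [12] related persistent oscillations to the complex roots of a conserved function, and showed that jumps in the pseudospin distribution can generate such roots.

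The closest work to ours is that of Lyu *et al.* [17]. They found numerically that removing 5% of the atoms from a momentum shell produces long-lived oscillations with a relative amplitude of order 1%. The amplitude slowly waxes and wanes unless the shell is tuned to the peak of the pair wave function. That peak is absent for $1/k_Fa\gtrsim0.5$.

Here we construct a Higgs oscillation that has no transient, beat, or decay, and that is available at every coupling. We first determine exactly when removal from a narrow shell works. We then show that combining removal with injection places the gas exactly on an elliptic solution, and that this preparation is stable against errors for all time. The elliptic functions and the root method come from Refs. [10–12,14]. Our contributions are the thresholds, the exact preparation from the ground state, and its stability.

Section II sets up the equations. Section III treats removal alone, and Sec. IV treats removal with injection. Section V discusses implementation and limitations.

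## II. Formulation

### A. Pseudospins and particle exchange

We use the model of Ref. [17], an unpolarized homogeneous gas with contact coupling $g<0$ and cutoff $E_c$, and set $\hbar=1$. The density of states per spin is $\nu(\epsilon)\propto\sqrt\epsilon$. Energy integrals run over the band $[0,E_c]$.

The pair wave function $F$ and the occupation $n$ define a pseudospin $\boldsymbol\sigma(\epsilon,t)$, with $S\equiv\sigma_x-i\sigma_y=2F$, $Z\equiv\sigma_z=1-2n$, and $|\boldsymbol\sigma|\le1$. The Bogoliubov–de Gennes equations read

$$
i\dot S=2\xi S-2\Delta Z,\qquad \dot Z=2\,\mathrm{Im}(\Delta S^*),\qquad \kappa\Delta=\int\nu S\,d\epsilon, \tag{1}
$$

where $\xi=\epsilon-\mu$ and $\kappa=-2/g$. Equivalently, $\dot{\boldsymbol\sigma}=2\mathbf B(\epsilon)\times\boldsymbol\sigma$ with $\mathbf B(\epsilon)=(\mathrm{Re}\,\Delta,-\mathrm{Im}\,\Delta,\epsilon-\mu)$. Changing $\mu$ in Eq. (1) only multiplies $S$ and $\Delta$ by a time-dependent phase. In the ground state,

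$$
Z+iS=\frac{\xi+i\Delta_0}{E}\equiv e^{i\theta},\qquad E=\sqrt{\xi^2+\Delta_0^2},\qquad \kappa=\int\frac{\nu}{E}\,d\epsilon .
$$

At $t=0$, a sudden pulse mixes each atomic mode $c$ with an independent, unpaired auxiliary mode $c'$ of occupation $r(\epsilon)$, so that $c\to\sqrt\eta\,c+\sqrt{1-\eta}\,c'$. Then $F\to\eta F$ and $n\to\eta n+(1-\eta)r$, or

$$
S=\eta\frac{\Delta_0}{E},\qquad Z=\eta\frac{\xi}{E}+(1-\eta)(1-2r),\qquad 0\le\eta,r\le1 . \tag{2}
$$

Removal is the case $r=0$, and injection is $r=1$. Emptying a shell corresponds to $\eta=r=0$ there. The scattering length is never changed.

### B. Conserved roots and periodic solutions

For complex $\zeta$ off the band, the Lax vector [11,12]

$$
\mathbf L(\zeta,t)=\kappa\hat{\mathbf z}-\int\frac{\nu\boldsymbol\sigma}{\epsilon-\zeta}\,d\epsilon \tag{3}
$$

obeys $\dot{\mathbf L}=2\mathbf B(\zeta)\times\mathbf L$ by Eq. (1). Hence $D(\zeta)=\mathbf L\cdot\mathbf L$ is conserved.

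We will take limits of solutions along sequences of times $t_j$. The functions $\Delta(t_j+t)$ are uniformly bounded and Lipschitz. Along a subsequence they converge uniformly on bounded intervals, while $\boldsymbol\sigma(\cdot,t_j)$ converges weakly. The rotation that propagates each pseudospin then converges uniformly in $\epsilon$, so the limit again solves Eq. (1). We call it a *limit trajectory*. Since Eq. (3) is linear in $\boldsymbol\sigma$, the function $D$ passes to the limit. The same argument applies to a sequence of different solutions.

An *$N$-root solution* is one with $\mathbf L=\varphi(\zeta)\mathbf P(\zeta,t)$, where $\varphi\sim\kappa\zeta^{-N}$ at infinity and $\mathbf P$ is a real polynomial vector. By Eq. (3), $P_z$ is monic of degree $N$, and $P_-\equiv P_x-iP_y=\Delta\zeta^{N-1}+\cdots$. The pair $(P_-,P_z)$ obeys the first two equations in (1), and $Q=\mathbf P\cdot\mathbf P$ is conserved. We denote the roots of $Q$ in the upper half-plane by $\zeta_j$ and put $\gamma_j=\mathrm{Im}\,\zeta_j$. For $N=1$ one has $|\Delta|=\gamma_0$.

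For $N=2$ and $\gamma_0>\gamma_1>0$, choose the real origin of $x=\zeta-\text{const}$ so that

$$
(\zeta-\zeta_0^*)(\zeta-\zeta_1)=x^2+(d+i\Delta_1)x+\rho
$$

with $d$ and $\rho$ real. Here $\Delta_1=\gamma_0-\gamma_1$ and $Q=(x^2+dx+\rho)^2+\Delta_1^2x^2$. Define $\beta$ and $\Delta_2>0$ by

$$
(\beta+i\Delta_2)^2=(d+i\Delta_1)^2-4\rho . \tag{4}
$$

Then $\Delta_2=\gamma_0+\gamma_1$. Equation (4) gives $(\Delta_2^2-\Delta_1^2)(\Delta_1^2+\beta^2)=4\rho\Delta_1^2$, so $\Delta_2>\Delta_1$ is equivalent to $\rho>0$.

In the frame where $B_z=x+d$, the polynomials and their equations of motion are

$$
P_-=\Delta x+b,\qquad P_z=x^2+dx+y, \tag{5}
$$

$$
i\dot\Delta=2b,\qquad i\dot b=2db-2\Delta y,\qquad \dot y=2\,\mathrm{Im}(\Delta b^*). \tag{6}
$$

With $I=|\Delta|^2$, the coefficients of $Q$ give

$$
I+2y=\Delta_1^2+2\rho,\qquad \mathrm{Re}(\Delta^*b)=d(\rho-y),\qquad |b|^2=\rho^2-y^2 .
$$

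In particular, $I\ge\Delta_1^2$. Since $\dot I=4\,\mathrm{Im}(\Delta^*b)$,

$$
\dot I^2=4(I-\Delta_1^2)(\Delta_2^2-I)(I+\beta^2).
$$

Also, $\ddot I=8[|b|^2-d\,\mathrm{Re}(\Delta^*b)+Iy]$ equals half the derivative of this cubic, so $I$ cannot rest at a turning point. We recover the known solution [10,11,14]

$$
|\Delta(t)|^2=\Delta_2^2-(\Delta_2^2-\Delta_1^2)\,\mathrm{sn}^2[\Omega(t-t_0),\alpha], \tag{7}
$$

with $\Omega^2=\beta^2+\Delta_2^2$ and modulus $\alpha=\sqrt{\Delta_2^2-\Delta_1^2}/\Omega$. The gap oscillates between $\Delta_1$ and $\Delta_2$ with period $2K(\alpha)/\Omega$. Its modulation depth is $M=(\Delta_2-\Delta_1)/(\Delta_2+\Delta_1)$.

## III. Persistent Higgs mode from particle removal alone

### A. Thresholds and amplitude

Let us remove a fraction $p(\epsilon)=1-\eta$ of the atoms in the shell $|\epsilon-\epsilon_h|\le w$, where $0<\epsilon_h<E_c$. We take $p$ piecewise analytic with $0\le p\le p_0\le1$. The outcome is governed by three equilibrium quantities, evaluated at $\epsilon_h$:

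$$
R=\frac{E_h+\xi_h}{\Delta_0},\qquad h=\frac{E_h}{\nu(\epsilon_h)}\,\mathcal P\!\!\int\frac{\nu\,d\epsilon}{E\,(\epsilon-\epsilon_h)},\qquad \chi=\frac{hR}{\pi}. \tag{8}
$$

**Result 1.** For sufficiently small $w$, the following hold.

1. If $|\chi|>1$ or $p_0<(1-|\chi|)/2$, then $|\Delta(t)|$ converges to a constant, whatever the shape of the hole.

2. If $|\chi|<1$ and the hole is flat, $p=p_0$, with $(1-|\chi|)/2<p_0<(1+|\chi|)/2$, then $|\Delta(t)|$ approaches the periodic solution (7). Its frequency is $2E_h+O(w)$, and its amplitude $(\Delta_2-\Delta_1)/2$ is

$$
\gamma_1=\frac{w\sin\dfrac{\pi(1-|\chi|)}{2p_0}}{\cosh\dfrac{|h|+\pi R}{2p_0}-\cos\dfrac{\pi(1-|\chi|)}{2p_0}}+O(w^2). \tag{9}
$$

3. If $|\chi|<1$ and the hole is flat with $p_0>(1+|\chi|)/2$, then $|\Delta(t)|$ does not converge, and every late-time limit trajectory is a three-root solution.

In case 2, "approaches" means that on late windows of any fixed length, the uniform distance to the nearest time translate of Eq. (7) tends to zero.

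*Proof.* At $t=0$ we have $L_y=0$, so $D=f_+f_-$ with $f_\pm=L_z\pm iL_x$. The gap equation gives

$$
f_\pm=-(\zeta-\mu\pm i\Delta_0)\Phi(\zeta)-\int\frac{\nu p\,(1-e^{\pm i\theta})}{\epsilon-\zeta}\,d\epsilon,\qquad \Phi=\int\frac{\nu\,d\epsilon}{E(\epsilon-\zeta)} . \tag{10}
$$

By conjugation symmetry it suffices to consider the closed upper half-plane. There $\mathrm{Im}\,\Phi>0$ off the real axis and inside the band. Moreover, $\Phi$ is positive for $\zeta\le0$, negative for $\zeta>E_c$, and divergent at $E_c$. The first term of Eq. (10) tends to $\kappa$ at infinity. It is therefore bounded away from zero, except near the simple zero $\mu+i\Delta_0$ for the lower sign.

Outside a small fixed disc around $\epsilon_h$, the second term is $O(w)$. By Rouché's theorem, the only zero there is a simple one, $\zeta_0=\mu+i\Delta_0+O(w)$.

Inside the disc, $a_\pm=\nu(1-e^{\pm i\theta})$ is analytic and nonzero. Replacing $a_\pm(\epsilon)$ by $a_\pm(\zeta)$ in the integral costs $O(w)$ uniformly. Using $\Phi(\epsilon_h+i0)=\nu(\epsilon_h)(h+i\pi)/E_h$ and $R=\cot(\theta_h/2)$, we find

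$$
\frac{f_\pm}{a_\pm}=\Lambda_\pm-G(\zeta)+O(w+|\zeta-\epsilon_h|),\qquad G=\int\frac{p\,d\epsilon}{\epsilon-\zeta},
$$

$$
\Lambda_\pm=\tfrac12(h+i\pi)(1\mp iR)=\frac{h\pm\pi R}{2}+i\pi\frac{1\mp\chi}{2}. \tag{11}
$$

For every profile, $0\le\mathrm{Im}\,G\le\pi p_0$. If $\Lambda_\pm$ lies outside this strip, $f_\pm$ is bounded away from zero in a sufficiently small disc.

For a flat hole,

$$
G=p_0\ln\frac{\zeta-\epsilon_h-w}{\zeta-\epsilon_h+w}
$$

maps the upper half-plane conformally onto the open strip. If $\Lambda_\pm$ lies inside the strip, apply Rouché's theorem on a small circle around $\Lambda_\pm$ in the variable $G$. This gives exactly one simple zero,

$$
\zeta=\epsilon_h-w\coth(\Lambda_\pm/2p_0)+O(w^2), \tag{12}
$$

and a positive lower bound on $|f_\pm|$ outside that circle. Zeros of $f_+$ and $f_-$ are distinct because $\Lambda_+\ne\Lambda_-$.

Thus $D$ has one, two, or three pairs of simple nonreal zeros in the three cases, and $|D|$ is bounded below near the band. The Appendix shows that every late-time limit trajectory is then an $N$-root solution with these roots. It also shows that $|\Delta|$ is not constant when $N=3$. Cases 1 and 2 follow from Sec. II B, and Eq. (9) is the imaginary part of Eq. (12). ∎

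The removed density is $\delta n=4p_0w\nu(\epsilon_h)/(1+R^2)$ to leading order. The amplitude (9) is therefore linear in $\delta n$, in line with the doubling reported in Ref. [17].

A completely emptied narrow shell, the protocol of Ref. [17], falls under case 1 or case 3, apart from the threshold $|\chi|=1$. Three-root solutions generically contain two frequencies [12], which offers an explanation for the observed beats. In contrast, **removing half of the atoms in the shell gives a single period anywhere in the window $0<|\chi|<1$**.

### B. BCS limit and BEC side

In the BCS limit at fixed $\xi_h/\Delta_0$, the density of states can be taken constant. The substitution $\xi=\Delta_0\sinh\tau$ then gives $h=-2\ln R$, so

$$
\chi=-\frac2\pi R\ln R .
$$

The window $|\chi|<1$ is $R\ln R<\pi/2$, or $\xi_h<0.82\,\Delta_0$.

For $\mu\le0$, that is, $1/k_Fa\gtrsim0.55$, the window closes. Fix $\epsilon_h$, let $E_c\to\infty$, and put $q^2=-\mu+i\Delta_0\cos\phi$ with $\mathrm{Re}\,q>0$. We use

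$$
\frac1E=\frac1\pi\int_0^\pi\frac{d\phi}{\epsilon+q^2},\qquad \int_0^\infty\frac{\sqrt\epsilon\,d\epsilon}{(\epsilon+q^2)(\epsilon-\zeta)}=\frac{\pi}{q+\sqrt{-\zeta}} .
$$

These give

$$
h=\frac{2E_h}{\sqrt{\epsilon_h}}\int_0^{\pi/2}\frac{(\epsilon_h+|q|^2)\,\mathrm{Re}\,q}{|\epsilon_h+q^2|^2}\,d\phi\ \ge\ \sqrt{\frac{2\Delta_0}{\epsilon_h}} . \tag{13}
$$

The inequality follows from $|\epsilon_h+q^2|\le\min(\epsilon_h+|q|^2,E_h)$ and $\mathrm{Re}\,q\ge\sqrt{\Delta_0/2}\,\cos\phi$. In addition,

$$
R\ge\frac{\epsilon_h+\sqrt{\epsilon_h^2+\Delta_0^2}}{\Delta_0}\ge3^{3/4}\sqrt{\frac{\epsilon_h}{\Delta_0}} .
$$

Hence $\chi\ge\sqrt2\,3^{3/4}/\pi>1$. For $\mu\le0$ and a sufficiently high cutoff, no sufficiently narrow hole at $\epsilon_h$ gives a persistent oscillation, regardless of its shape or depth.

Injection behaves differently. For $r=1$, the factor $1-e^{\pm i\theta}$ in Eq. (10) becomes $-1-e^{\pm i\theta}$, which replaces $R$ by $-1/R$ in Eq. (11). Result 1 then holds with $1/R$ in place of $R$. By Eq. (13), $0<h/R<\pi$ at large $\epsilon_h$. Flat injection with $p_0=1/2$ into such a shell therefore gives an asymptotically periodic Higgs mode even deep in the BEC regime.

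## IV. Exactly periodic Higgs mode from removal and injection

### A. The pulse and the exact solution

We now eliminate the transient and the restriction to small amplitudes. Choose $\epsilon_h\in(0,E_c)$, a number $s\in(0,1)$, and a real energy $\mu_1$. Define

$$
x=\epsilon-\epsilon_h,\qquad d=\epsilon_h-\mu_1,\qquad J=\epsilon-\mu_1-s\xi,
$$

$$
W_0=sE+|J|,\qquad W=W_0+\frac{\rho_\pm}{|x|},
$$

where the positive constants $\rho_+$ and $\rho_-$ apply for $x>0$ and $x<0$, respectively. The pulse is

$$
\eta=\frac{sE}{W},\qquad 1-2r=\frac{J+\rho/x}{|J|+\rho_\pm/|x|},\qquad 0<\rho\le\min(\rho_+,\rho_-). \tag{14}
$$

It satisfies $0\le\eta,r\le1$ by construction. We fix $\rho_\pm$ by

$$
\int\frac{\nu}{xW}\,d\epsilon=0,\qquad \int\frac{\nu}{W}\,d\epsilon=\kappa . \tag{15}
$$

**Result 2.** Consider the ground state at any coupling, any $\epsilon_h\in(0,E_c)$, and either of the following choices:

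- (A) $\mu_1=\mu$ and any $s\in(0,1)$;
- (B) $\mu_1=\epsilon_h$ and sufficiently small $s$.

Then Eq. (15) has a unique solution $\rho_\pm>0$. After the pulse (14), the gap is given exactly by Eq. (7) for all $t\ge0$, with $|\Delta(0)|=\Delta_1=s\Delta_0$ and with $\Delta_2>\Delta_1$ given by Eq. (4).

With choice (A), the removed and injected densities vanish as $s\to1$, and the frequency tends to $2E_h$. With choice (B), every modulation depth $0<M<1$ is attained.

*Proof.* We first solve Eq. (15). Its first condition states that

$$
\int_0^{\epsilon_h}\frac{\nu\,d\epsilon}{|x|W_0+\rho_-}=\int_{\epsilon_h}^{E_c}\frac{\nu\,d\epsilon}{xW_0+\rho_+}\equiv A .
$$

Each integral decreases continuously and strictly from $\infty$ to $0$ as its parameter runs from $0$ to $\infty$. The divergence is the logarithmic one at $x=0$. Each $A>0$ therefore determines a unique pair $\rho_\pm(A)$.

As $A$ increases from $0$ to $\infty$, the integral $\int\nu/W$ increases continuously and strictly from $0$ to $\int\nu/W_0$. So Eq. (15) has a unique solution whenever $\int\nu/W_0>\kappa$.

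For choice (A), this condition holds because $W_0=sE+(1-s)|\xi|<E$. For choice (B), we have $W_0\le|x|+2sE$, so $\int\nu/W_0\to\infty$ as $s\to0$.

Next, inserting Eq. (14) in Eq. (2) gives

$$
S(\epsilon,0)=\frac{\Delta_1x}{xW},\qquad Z(\epsilon,0)=\frac{x^2+dx+\rho}{xW}.
$$

Let $(\Delta,b,y)$ solve Eq. (6) with initial values $(\Delta_1,0,\rho)$. In the frame rotating with $\mu_1$, set

$$
S(\epsilon,t)=\frac{\Delta(t)x+b(t)}{xW},\qquad Z(\epsilon,t)=\frac{x^2+dx+y(t)}{xW}. \tag{16}
$$

These functions have the required initial values. They satisfy the first two equations in (1), because the denominator is independent of time. By Eq. (15),

$$
\int\nu S\,d\epsilon=\Delta(t)\int\frac{\nu}{W}\,d\epsilon+b(t)\int\frac{\nu}{xW}\,d\epsilon=\kappa\Delta(t).
$$

The gap equation thus holds at every instant. Equation (16) is the exact evolution, and Eq. (7) follows.

For choice (A), $W_0\to E$ as $s\to1$. The second condition in Eq. (15) then forces $\rho_\pm\to0$. Hence $\eta\to1$ almost everywhere, $\alpha\to0$, and $\Omega\to E_h$.

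For choice (B), $d=0$ and $\Delta_2^2=s^2\Delta_0^2+4\rho$. Both $\rho_+$ and $\rho_-$ stay bounded away from zero as $s\to0$. Otherwise Fatou's lemma would give $\int\nu/W\to\infty$ along a subsequence, contradicting Eq. (15). The largest available depth therefore tends to $1$. Decreasing $\rho$ continuously gives every smaller positive depth. ∎

The construction of the exact solution also works at zero range. Since $\nu(1/W-1/E)=O(\epsilon^{-3/2})$, one can set $E_c=\infty$ and read the second condition in Eq. (15) as $\int\nu(1/W-1/E)\,d\epsilon=0$. The density stays finite because $1-Z=O(\epsilon^{-2})$.

Choice (A) with $s$ near $1$ leaves the density, and hence $1/k_Fa$, almost unchanged. It supplies undamped oscillations arbitrarily deep in the BEC regime, at frequencies throughout the pair-breaking continuum. Deep modulation requires exchanging many atoms and in general changes the density appreciably.

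The pulse is simplest in the BCS limit with $\epsilon_h=\mu_1=\mu$. Particle-hole symmetry gives $\rho_+=\rho_-$, and we take $\rho$ equal to both. Then $1-2r=\mathrm{sgn}\,\xi$, so the auxiliary gas is an ideal Fermi sea and the net particle number is unchanged.

As an example, take $s=1/2$ and write $4\rho=(1+c_0)\Delta_0^2$. With $v=[(E-\xi)/\Delta_0]^2$, the second condition in Eq. (15) becomes

$$
\int_0^1\frac{v+c_0}{1+c_0v}\,dv=0 .
$$

Its solution is the nonzero root of $(1-c_0^2)\ln(1+c_0)=c_0$, namely $c_0\approx-0.57$. The gap then oscillates indefinitely between $0.5\,\Delta_0$ and about $0.825\,\Delta_0$, a depth of about 25%.

### B. Stability for all time

No real pulse reproduces Eq. (14) exactly, and in particular none has a perfectly sharp step at $\epsilon_h$. We now show that such errors do not accumulate into a decay.

**Result 3.** Fix a solution $\boldsymbol\sigma$ from Result 2 at finite cutoff. For every $\delta>0$ and $T>0$ there is a $\delta'>0$ with the following property. Suppose another initial state $\boldsymbol\sigma'$ and coupling $\kappa'$ satisfy

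$$
\int\nu\,|\boldsymbol\sigma'(\epsilon,0)-\boldsymbol\sigma(\epsilon,0)|\,d\epsilon<\delta',\qquad |\kappa'-\kappa|<\delta' .
$$

Then on every time window of length $T$, however late, $|\Delta'(t)|$ is within $\delta$ of a time translate of the periodic function $|\Delta(t)|$.

*Proof.* Equation (16) reads $\boldsymbol\sigma=\mathbf P(\epsilon,t)/(xW)$. Write $\mathbf P(\epsilon)=\mathbf P(\zeta)+[\mathbf P(\epsilon)-\mathbf P(\zeta)]$ in Eq. (3). By Eq. (15), the second part cancels $\kappa\hat{\mathbf z}$. Thus $\mathbf L=\varphi\mathbf P$ and $D=Q\varphi^2$, where

$$
\varphi(\zeta)=-\int\frac{\nu\,d\epsilon}{xW(\epsilon-\zeta)}=-\frac1{\zeta-\epsilon_h}\int\frac{\nu\,d\epsilon}{W(\epsilon-\zeta)} .
$$

The second form shows that $\varphi$ has no zeros off the band or at $\zeta=0$. Inside the band, $\mathrm{Im}\,\varphi(\epsilon+i0)=-\pi\nu/(xW)\ne0$. The weight $\nu/(xW)$ is Hölder continuous apart from jumps at $\epsilon_h$ and $E_c$. So $\varphi$ is continuous up to each side of the band, except at these two points, where it diverges. Consequently, $1/\varphi$ is bounded on bounded sets.

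Suppose the claim fails. Then there are perturbed solutions with errors tending to zero, and times $t_j$ at which an offending window starts. Take a limit trajectory along these times. Let $\tilde{\boldsymbol\sigma}$ be its pseudospin distribution at any instant, and $\tilde{\mathbf L}$ its Lax vector. Each perturbed solution conserves its own $D$ and its own pseudospin lengths, and weak limits cannot increase lengths. Hence

$$
\tilde{\mathbf L}\cdot\tilde{\mathbf L}=Q\varphi^2,\qquad |\tilde{\boldsymbol\sigma}|\le|\boldsymbol\sigma|\quad\text{almost everywhere.} \tag{17}
$$

At almost every point of the band, write

$$
\tilde{\mathbf L}(\epsilon+i0)=\mathbf X+i\mathbf Y,\qquad \sqrt Q\,\varphi(\epsilon+i0)=X_0+iY_0,
$$

with real $\mathbf X,\mathbf Y,X_0,Y_0$. Here $\mathbf Y=-\pi\nu\tilde{\boldsymbol\sigma}$ and $|Y_0|=\pi\nu|\boldsymbol\sigma|>0$. The equality in Eq. (17) gives $\mathbf X^2-\mathbf Y^2=X_0^2-Y_0^2$ and $\mathbf X\cdot\mathbf Y=X_0Y_0$. Therefore

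$$
|\mathbf X\times\mathbf Y|^2=(\mathbf Y^2-Y_0^2)(\mathbf X^2+Y_0^2).
$$

The left side is nonnegative, while the inequality in Eq. (17) makes the right side nonpositive. So $\mathbf X$ and $\mathbf Y$ are parallel, and $\tilde{\mathbf L}$ is a complex scalar times a real unit vector. That scalar squares to $Q\varphi^2$. It follows that $\tilde{\mathbf L}/\varphi$ is real almost everywhere on the band.

The function $\tilde{\mathbf L}-\kappa\hat{\mathbf z}$ is the Cauchy transform of a square-integrable function, and $1/\varphi$ is locally bounded. Thus $\tilde{\mathbf L}/\varphi$ attains its boundary values locally in $L^2$. The values from above and below are complex conjugates and real, so they agree. By Morera's theorem, $\tilde{\mathbf L}/\varphi$ is entire. It grows as $\zeta^2$, so it is a real quadratic polynomial whose square is $Q$.

The limit trajectory is therefore a two-root solution with the original $Q$. By Sec. II B, its $|\Delta|$ is a time translate of Eq. (7), which is a contradiction. ∎

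The allowed errors include a rounded step, small phase errors, and a low nonzero initial temperature. The timing of the oscillation may drift, but its amplitude and period stay close to their designed values.

## V. Summary and concluding remarks

We first comment on implementation. Reference [17] proposed removing atoms by momentum-selective transfer to a long-lived auxiliary state. The same coupling injects atoms if that state is filled beforehand. Any pulse of the form (2) can be composed of a removal with transmission $\eta/\eta_2$, followed by an injection with transmission $\eta_2=1-(1-\eta)r$. Only empty and full auxiliary modes are needed. Pseudospins of equal energy obey the same linear equation, so only their angular average has to match the target.

The pulses must be fast compared with the pseudospin precession. Achieving this together with selection by $|\mathbf k|$ in three dimensions is an experimental challenge that we have not solved.

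Our statements concern the homogeneous, collisionless mean-field equations, as do those of Ref. [17]. They do not cover collisions or spatial perturbations, which can destabilize uniform Higgs oscillations [18,19]. We have not obtained explicit values for the width required in Result 1 or the tolerance in Result 3.

To summarize, removal from a narrow shell gives a persistent Higgs mode only for $|\chi|\le1$. For $0<|\chi|<1$, removing half of the atoms gives a single period and the amplitude (9). Adding injection makes the oscillation exactly periodic from the start, at every coupling and with any modulation depth below 100%. Small errors in this preparation leave the oscillation nearly unchanged for all time.

## Appendix: Late-time limits after removal

The rule that late-time dynamics is governed by the isolated roots is due to Ref. [12], and is called the few-spin conjecture in Ref. [14]. To make Result 1 unconditional, we verify it for the states needed here. The viewpoint is that of Remling's theorem on reflectionless limit points [20].

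Assume that $\boldsymbol\sigma(\epsilon,0)$ is analytic apart from finitely many points and that $|D|$ is bounded below near the band. Assume also that the zeros of $D$ off the band are $N\ge1$ simple nonreal pairs. Let $Q$ be the monic polynomial with these zeros. Then $\varphi=\sqrt{D/Q}\sim\kappa\zeta^{-N}$ is single-valued off the band. We show that $\mathbf P=\mathbf L_\infty/\varphi$ is a polynomial for every limit $\mathbf L_\infty$ of $\mathbf L(\cdot,t_j)$ with $t_j\to\infty$.

**Growth rates.** Let $\boldsymbol\tau$ be the Pauli matrices, and let $U(\zeta,t)$ solve $i\dot U=(\mathbf B(\zeta)\cdot\boldsymbol\tau)U$ with $U(\zeta,0)=1$. Then $\det U=1$, $U(\zeta^*)^\dagger=U(\zeta)^{-1}$, and $\mathbf L\cdot\boldsymbol\tau$ evolves by conjugation with $U$.

Locally in the upper half-plane, away from the roots, choose analytic eigenvectors $e_\pm$ of $\mathbf L(\zeta,0)\cdot\boldsymbol\tau$ with $\det(e_+,e_-)=1$. Put $\psi_\pm=Ue_\pm$. The spectral projector $\Pi=(1+\mathbf L\cdot\boldsymbol\tau/\sqrt D)/2$ onto $\psi_+$ has norm $|\psi_+||\psi_-|$.

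Equation (3) gives $|\mathbf L|\le C\ell$ uniformly in time, where $\ell=\ln(e+1/|\mathrm{Im}\,\zeta|)$. The subharmonic functions $g_\pm=\ln|\psi_\pm|$ therefore satisfy

$$
0\le g_++g_-\le\ln(C\ell),\qquad |g_\pm(t)-g_\pm(0)|\le t\,\mathrm{Im}\,\zeta .
$$

On a small disc, let $k_\pm$ be harmonic with the same boundary values as $g_\pm$. Then $g_\pm\le k_\pm$ and $k_++k_-\le C'$, so $k_+-C'\le g_+\le k_+$. Along a subsequence, $g_\pm/t_j$ thus converges locally uniformly to $\pm k$. Here $k$ is harmonic, is defined globally up to sign, and obeys $|k|\le\mathrm{Im}\,\zeta$.

Any solution $\psi$ of the linear equation satisfies

$$
\partial_t(\psi^\dagger\tau_z\psi)\ge2(\mathrm{Im}\,\zeta-|\Delta|)|\psi|^2 .
$$

So $U$ grows exponentially for $\mathrm{Im}\,\zeta>\sup|\Delta|$, and $k\ne0$ there. By unique continuation, $k$ vanishes on no open set. In a thin strip above the real axis, $k$ is single-valued and extends harmonically by odd reflection. Its normal derivative therefore has only finitely many zeros in the band.

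**Continuation through the band.** Take an interior point $\epsilon_0$ of the band where the initial data are analytic and this normal derivative is nonzero. Label $e_\pm$ so that the derivative is negative. The initial Lax vector and $e_\pm$ continue analytically from above to a disc around $\epsilon_0$.

On the real diameter $U$ is unitary, so $g_+$ is bounded there. In the upper half-disc we thus have $g_+\le C+\tilde k_j$, where $\tilde k_j$ is harmonic, equals $g_+$ on the arc, and vanishes on the diameter. By bounded convergence and reflection, $\tilde k_j/t_j\to k$ together with its derivatives near $\epsilon_0$. In a smaller half-disc,

$$
|\psi_+(\zeta,t_j)|\le Ce^{-c\,t_j\,\mathrm{Im}\,\zeta},\qquad c>0. \tag{A1}
$$

On a small full disc, define the analytic projector

$$
\tilde\Pi(\zeta,t)=U\,\frac{e_+(\zeta)\,e_+(\zeta^*)^\dagger}{e_+(\zeta^*)^\dagger e_+(\zeta)}\,U^{-1}.
$$

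It obeys $\tilde\Pi(\zeta^*)^\dagger=\tilde\Pi(\zeta)$. Since $\tilde\Pi$ and $\Pi$ have the same range and $\det U=1$, their difference is $a(\zeta)\,\psi_+\psi_+^{T}\tau_y$, with $a$ analytic and independent of time. By Eq. (A1), this difference is bounded and tends to zero in the upper half-disc.

Consequently, $\|\tilde\Pi(\zeta,t_j)\|\le C\ell$ on the whole disc. Since $\ell$ is integrable, these analytic functions form a normal family. Any limit is analytic, is Hermitian on the diameter, and equals $(1+\mathbf L_\infty\cdot\boldsymbol\tau/\sqrt D)/2$ above it.

It follows that $\mathbf P=\pm\sqrt Q\,\mathbf L_\infty/\sqrt D$ continues through $\epsilon_0$ with real values. By reflection, the continuation agrees with $\mathbf P$ below the band. The finitely many remaining singularities are removable, because $|\mathbf P|\le C\ell$ is square integrable near them. Thus $\mathbf P$ is entire and $O(\zeta^N)$, and so it is a polynomial.

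**Nonconstancy for $N=3$.** Choose the origin and the frame so that $B_z=x$, $P_-=\Delta x^2+bx+b_0$, and $P_z=x^3+yx+y_0$. Then

$$
i\dot\Delta=2b,\qquad i\dot b=2b_0-2\Delta y,\qquad i\dot b_0=-2\Delta y_0,\qquad \dot y=2\,\mathrm{Im}(\Delta b^*).
$$

Suppose $|\Delta|$ is a nonzero constant. Then $b=\lambda\Delta$ with $\lambda$ real, $y$ is constant, and $b_0=\Delta(y+\lambda^2+i\dot\lambda/2)$. Dividing the third equation by $\Delta$ and taking the imaginary part gives $\lambda\dot\lambda=0$. Hence $\lambda$ is constant and $y_0=-\lambda(y+\lambda^2)$.

Both $P_-$ and $P_z$ then contain the factor $x^2+\lambda x+\lambda^2+y$, so $Q$ has multiple roots. If instead $\Delta\equiv0$, then $Q=P_z^2$. Both cases contradict the simplicity of the roots.
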